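# IMAGINARY QUADRATIC FIELDS $k$ WITH LARGE RANK $\mathrm{Cl}_2(k^1)$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the 2-class field tower of an imaginary quadratic field is infinite as soon as the 2-class rank of its Hilbert 2-class field exceeds an explicit absolute constant. The same holds for 3-class field towers.

## 1. Introduction

Fix a prime $p$. For a number field $k$, write $\mathrm{Cl}_p(k)$ for the $p$-part of the class group and $k^1$ for the Hilbert $p$-class field. Iteration gives the $p$-class field tower $k\subseteq k^1\subseteq k^2\subseteq\cdots$, whose union we call $k^\infty$.

Let $k$ be imaginary quadratic and $p=2$. The tower is finite if $\operatorname{rank}\mathrm{Cl}_2(k^1)\le 2$. Benjamin, Lemmermeyer and Snyder [2] took this as the first step towards deciding which towers are finite, and determined the fields with $\mathrm{Cl}_2(k)\simeq(2,2^m)$ for which this rank is 2. Among the fields with rank at least 3 there are infinite towers (Schmithals [12]) as well as finite ones (Bush [3]).

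This leaves the question whether a large rank forces an infinite tower. The Golod–Shafarevich theorem, applied to $k^1$, requires the rank to be at least $2+2\sqrt{h+1}$, where $h=\#\mathrm{Cl}_2(k)$. We remove the dependence on $h$.

**Theorem 1.** *Let $k$ be an imaginary quadratic field with Hilbert 2-class field $k^1$. If $\operatorname{rank}\mathrm{Cl}_2(k^1)\ge 10^5$, then the 2-class field tower of $k$ is infinite.*

**Theorem 2.** *Let $k$ be an imaginary quadratic field with Hilbert 3-class field $k^1$. If $\operatorname{rank}\mathrm{Cl}_3(k^1)\ge 3\cdot10^4$, then the 3-class field tower of $k$ is infinite.*

Thus, in the classification by rank pursued in [2], only finitely many ranks can belong to finite towers. The theorems do not decide the remaining ranks, and the constants have not been optimized. For the fields with $\mathrm{Cl}_2(k)\simeq(2,2^m)$, rank 26 already suffices. No such bound holds for all number fields, since every finite $p$-group is the group of some $p$-class field tower (Ozaki [10]).

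The closest earlier criteria concern $\mathrm{Cl}_p(k)$ itself. They are due to Koch and Venkov [7] and to Hajir [5], and are recalled in Proposition 3. They allow class groups with two arbitrarily large cyclic factors, and this is the main case for us.

On the group theoretic side, Wilson [13] deduced from the Golod–Shafarevich inequality that the kernel of a map from a finitely presented soluble pro-$p$ group onto $\mathbb Z_p$ is finitely generated. Our Proposition 5 is a finite version of that idea. For maps onto $\mathbb Z_p^2$ such a statement is false, even for metabelian groups (see King [6]). We use the inequality with weights, a technique developed extensively by Ershov and Jaikin-Zapirain [4].

Here is the idea of the proof. Two large cyclic factors of $\mathrm{Cl}_2(k)$ make the class group modulo 2 of the corresponding extension a module over $\mathbb F_2[[\sigma,\tau]]$. If this module is large, it approximates a plane curve $f=0$. Give $\sigma,\tau$ weights $\alpha,\beta$, and let $f$ have weight $\delta$. The relations of the tower group behave like a module of rank one, and the Golod–Shafarevich inequality then says roughly that $\delta^2\le4\alpha\beta$. But complex conjugation makes the curve symmetric, and in characteristic 2 a symmetric curve always admits coordinates and weights with $\delta^2\ge5\alpha\beta$.

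Section 2 proves the weighted inequality, and Section 3 shows that it applies to class field towers. Section 4 treats symmetric curves and modules. The theorems are proved in Section 5.

## 2. Group Theoretic Preliminaries

We write $[a,b]=aba^{-1}b^{-1}$, $d(G)$ for the minimal number of generators of $G$, $\Phi(G)$ for its Frattini subgroup, and $I_G$ for the augmentation ideal of $\mathbb F_p[[G]]$. Subgroups, ideals and spans are closed. Groups act on their abelian normal sections by conjugation. If $[g,h]$ lies in an elementary abelian normal subgroup and $N$ is a power of $p$, then
$$[g^N,h]=(1+g+\dots+g^{N-1})[g,h]=(g-1)^{N-1}[g,h].\tag{1}$$

Call a finite $p$-group $G$ *admissible* if $2\le d=d(G)\le4$ and every presentation $G=F/R$, with $F$ free pro-$p$ on $g_1,\dots,g_d$, has the following property.

* If $p$ is odd, the $\mathbb F_p[G]$-module $R/\Phi(R)$ has $d$ generators $r_1,\dots,r_d$.
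* If $p=2$, it has $d+1$ generators $r_1,\dots,r_{d+1}$ with $\sum_{j=1}^d(g_j-1)r_j=0$.

Put $b=d-1$, and put $e=1$ for odd $p$ and $e=2$ for $p=2$. There are then $b+e$ relations $r_j$, which we represent by elements of $R$.

**Filtrations.** Let $0<q<1$. For a filtered vector space $U=U_0\supseteq U_1\supseteq\cdots$, with $\dim U/U_n$ growing at most polynomially, put
$$U(q)=\sum_n\dim(U_n/U_{n+1})\,q^n=(1-q)\sum_n\dim(U/U_{n+1})\,q^n .$$
We use two rules constantly. First, $U(q)$ is additive in short exact sequences, when subspace and quotient carry the induced filtrations. Second, if a linear surjection $U\to U'$ maps $U_n$ into $U'_{n+c}$ for all $n$, then $U'(q)\le q^cU(q)$.

Let $m\in\{1,2\}$ and $\Lambda=\mathbb F_p[[\mathbb Z_p^m]]$, with maximal ideal $\mathfrak m$. For $m=2$, a basis $s,t$ of $\mathbb Z_p^2$ gives $\Lambda=\mathbb F_p[[\sigma,\tau]]$, where $\sigma=s-1$ and $\tau=t-1$. Given positive integers $\alpha\le\beta$, let $\nu$ be the monomial valuation with $\nu(\sigma)=\alpha$ and $\nu(\tau)=\beta$. On vectors, $\nu$ is the minimum over the coordinates. With $\Lambda_n=\{\nu\ge n\}$ we have
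$$\Lambda(q)^{-1}=(1-q^\alpha)(1-q^\beta).$$
Unless stated otherwise, a finitely generated $\Lambda$-module $U$ is filtered by the $\Lambda_nU$. For $m=1$, omit $t,\tau,\beta$ everywhere and read $q^\beta$ as $0$.

**The setting.** For the rest of this section $G$ is admissible, $N$ is a power of $p$, and $H$ is a normal subgroup with $G/H\simeq(\mathbb Z/N)^m$. Choose $s,t\in G$ mapping to a basis of $G/H$. Complete them by elements of $H$ to a minimal generating system beginning with $s,t$, and let $G=F/R$ be the resulting presentation.

Let $x_1,\dots,x_b\in F$ be the additional generators, preceded by $x_1=[s,t]$ if $m=2$. Their normal closure $M$ satisfies $F/M=\mathbb Z_p^m$. Fox derivatives identify $M/\Phi(M)$ with the kernel of the map $\Lambda^d\to\Lambda$ given by $(\sigma,\tau,0,\dots,0)$. Hence $M/\Phi(M)$ is free over $\Lambda$ on the $x_i$.

Write $r_j=u_jm_j$, where $u_j$ is a power of $s^N$ times a power of $t^N$, and $m_j\in M$. Let $A$ be the $(b+e)\times b$ matrix whose row $A_j$ is the class of $m_j$ in $\Lambda^b$. Put
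$$Y=\Lambda^b/\Lambda^{b+e}A,\qquad V=H/\Phi(H)\langle\langle s^N,t^N\rangle\rangle,$$
where the double brackets denote the normal closure in $G$.

**Lemma 1.** *There are surjections of $\Lambda$-modules $Y\to V\to Y/\mathfrak m^{N-1}Y$.*

*Proof.* The group $M$ maps onto $V$, and the $m_j$ map to $0$. This gives the first map. For the second, divide $F$ by the preimage in $M$ of $\mathfrak m^{N-1}\Lambda^b+\Lambda^{b+e}A$. By (1), $s^N$ and $t^N$ become central, and the subgroup they generate meets the image of $M$ trivially. Dividing by this subgroup kills the $r_j$. The result is a quotient of $G$ in which $H$ has image $Y/\mathfrak m^{N-1}Y$. □

Fix an integer $W\ge\alpha+\beta$, assume $N>2W$, and put $z=q^W$. In $\mathfrak F=\mathbb F_p[[F]]$ give $s-1$, $t-1$ and $\xi_i=x_i-1$ the weights $\alpha$, $\beta$ and $W$. Let $\mathfrak F_n$ be the ideal spanned by their products of weight at least $n$. Note that $I_M\subseteq\mathfrak F_W$.

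Let $c_g$ be conjugation by $g$ on $\mathfrak F$, and $D_g=c_g-1$. Then $D_s$, $D_t$, $D_{x_i}$ raise weights by at least $\alpha$, $\beta$, $W$. For $\lambda=\sum a_{uv}\sigma^u\tau^v\in\Lambda$ put $\lambda(D)=\sum a_{uv}D_s^uD_t^v$.

**Lemma 2.** *Let $\gamma=0$ if $m=1$, and $\gamma=\alpha+\beta$ if $m=2$. For $\lambda\in\Lambda^{b+e}$, the element $\sum_j\lambda_j(D)(r_j-1)$ has weight at least*
$$w(\lambda):=\min\bigl(W+\nu(\lambda A),\ 2W-\gamma+\nu(\lambda)\bigr).$$
*One may take $\gamma=-1$ if $p$ is odd, $d=m=2$, $\alpha=\beta=1$, and $A_1,A_2$ lie in $\mathfrak m^2$ and have linearly dependent quadratic parts.*

*Proof.* Under $I_M/I_M^2\simeq M/\Phi(M)$ the operators $D_s,D_t$ correspond to $\sigma,\tau$. Since also $u_j-1\in\mathfrak F_N$, we have
$$r_j-1=\sum_iA_{ji}(D)\xi_i+\varepsilon_j,\qquad\varepsilon_j\in I_M^2+\mathfrak F_N\subseteq\mathfrak F_{2W}.$$
For $m=1$ this proves the claim.

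For $m=2$, the operator $D_sD_t-D_tD_s=D_{x_1}c_tc_s$ raises weights by at least $W$. Reordering the factors $D_s,D_t$ therefore shows that $\lambda_j(D)A_{ji}(D)\xi_i$ differs from $(\lambda_jA_{ji})(D)\xi_i$ by an element of weight at least
$$2W-\alpha-\beta+\nu(\lambda_jA_{ji}).\tag{2}$$
Summing over $i$ and $j$ gives the first assertion.

In the special case we have $b=1$. After an $\mathbb F_p$-linear change of $r_1-1$ and $r_2-1$ we may assume $\nu(A_2)\ge3$. Then both $\nu(\lambda_jA_j)$ are at least $\min(\nu(\lambda A),\nu(\lambda)+3)$. So (2) is at least $w(\lambda)$ with $\gamma=-1$.

It remains to see that $\varepsilon_j\in\mathfrak F_{2W+1}$. The group $M$ is generated by $x_1$ and its iterated commutators with $s,t$. Hence $I_M^2$ is spanned by $\xi_1^2$ and by products of weight greater than $2W$. The latter products are killed by the homomorphism $\mathbb F_p[[M]]\to\mathbb F_p[\xi_1]/(\xi_1^3)$ induced by $M\to M/\Phi(M)=\Lambda\to\Lambda/\mathfrak m$. As $A_j\in\mathfrak m$, this homomorphism also kills $m_j-1$ and $A_j(D)\xi_1$. So $\xi_1^2$ does not occur in their difference. □

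Let $E$ be $\Lambda^{b+e}$ with the filtration defined by $w$.

**Proposition 1.** *We have*
$$bz(1-2q^N)\Lambda(q)-1<E(q)-(e-1)z^2q^{\alpha-\gamma}\Lambda(q).$$

*Proof.* Write $\mathfrak A=\mathbb F_p[G]=\mathfrak F/J$ and $P=I_F/JI_F$, both with the filtration coming from $\mathfrak F$. There is an exact sequence
$$0\to\mathcal R\to P\to I_G\to0,\qquad \mathcal R=J/JI_F ,$$
and $r\mapsto r-1$ identifies $R/\Phi(R)$ with $\mathcal R$. We filter $\mathcal R$ as a subspace of $P$.

Form the analogue of $P$ for the free group on the symbols $s,t,x_1,\dots,x_b$. It is a free filtered $\mathfrak A$-module on generators of weights $\alpha,\beta,W,\dots,W$. For $m=1$ it equals $P$. For $m=2$, $P$ is its quotient by the cyclic submodule generated by $[s,t]-x_1$, an element of weight at least $\alpha+\beta$. Hence $P(q)\ge\mathfrak A(q)(q^\alpha+q^\beta+bz-q^\alpha q^\beta)$, and
$$\mathcal R(q)=P(q)-\mathfrak A(q)+1>\mathfrak A(q)\bigl(bz-\Lambda(q)^{-1}\bigr).\tag{3}$$

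Give $\mathfrak B=\mathbb F_p[H]\subseteq\mathfrak A$ and $\overline{\mathcal R}=\mathcal R/I_H\mathcal R$ the induced filtrations. Lift a basis of $\overline{\mathcal R}$ adapted to its filtration, keeping the weights. The lifts generate $\mathcal R$ over $\mathfrak B$ by Nakayama's lemma, so
$$\mathcal R(q)\le\mathfrak B(q)\,\overline{\mathcal R}(q).\tag{4}$$

The subgroups $G_n=G\cap(1+\mathfrak A_n)$ satisfy $[G_i,G_j]\subseteq G_{i+j}$ and $G_i^p\subseteq G_{pi}$. Assigning weight $n$ to $g-1$ for $g\in G_n$ recovers the filtration of $\mathfrak A$. Let $y_1,y_2,\dots$ represent bases of the successive factors $G_n/G_{n+1}$. By Jennings' theorem [11, §3.3], the ordered products $\prod(y_i-1)^{a_i}$ with $0\le a_i<p$ and weight at least $n$ form a basis of $\mathfrak A_n$.

Choose each basis to extend a basis of $(H\cap G_n)/(H\cap G_{n+1})$ represented in $H$. Jennings' theorem for $G$ and for $G/H$ then gives
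$$\mathfrak A(q)=\mathfrak B(q)\cdot\mathbb F_p[G/H](q)=\mathfrak B(q)(1-q^{\alpha N})(1-q^{\beta N})\Lambda(q).$$
Together with (3) and (4), this yields $\overline{\mathcal R}(q)>bz(1-2q^N)\Lambda(q)-1$.

On $\mathcal R$, conjugation by $g$ is left multiplication by $g$. By Lemma 2, the surjection $E\to\overline{\mathcal R}$, $\lambda\mapsto\sum\lambda_jr_j$, therefore respects the filtrations. This finishes the proof for odd $p$.

For $p=2$ the kernel contains $\zeta=(\sigma,\tau,0,\dots,0)$. We have $w(a\zeta)=\nu(a)+w(\zeta)$ for $a\in\Lambda$, and $w(\zeta)\le2W-\gamma+\alpha$. So the subspace $\Lambda\zeta$ contributes at least $z^2q^{\alpha-\gamma}\Lambda(q)$ to $E(q)$. □

Put $\kappa=1$ for odd $p$, and $\kappa=2-q^\alpha$ for $p=2$.

**Proposition 2.** *Let $m=2$, and suppose that $\alpha\dim Y/\tau Y\le W-\gamma$. Then*
$$z\,\frac{Y(q)}{\Lambda(q)}<(1-q^\alpha)(1-q^\beta)+\kappa z^2q^{-\gamma}+6zq^N .$$

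*Proof.* Choose $b$ rows $A'$ of $A$ whose determinant $\Delta$ has minimal valuation, and let $A''$ consist of the other $e$ rows. Modulo $\tau$, the $b\times b$ minors of $A$ generate the ideal $(\sigma^{\dim Y/\tau Y})$ of $\mathbb F_p[[\sigma]]$. Hence $\nu(\Delta)\le W-\gamma$.

Split $\lambda=(\lambda',\lambda'')$ accordingly. Then
$$\Delta\lambda'=(\lambda A)\operatorname{adj}A'-\lambda''A''\operatorname{adj}A'.$$
The entries of $A''\operatorname{adj}A'$ are, up to sign, $b\times b$ minors of $A$. So $\nu(\lambda')\ge\min(\nu(\lambda A)-\nu(\Delta),\nu(\lambda''))$, and therefore
$$w(\lambda)=\min\bigl(W+\nu(\lambda A),\ 2W-\gamma+\nu(\lambda'')\bigr).$$
Thus $\lambda\mapsto(\lambda A,\lambda'')$ identifies $E$ with a filtered subspace of the direct sum of two spaces. The first is the row space of $A$, filtered as a subspace of $\Lambda^b$ and shifted by $W$. The second is $\Lambda^e$, shifted by $2W-\gamma$. It follows that
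$$E(q)\le z\bigl(b\Lambda(q)-Y(q)\bigr)+ez^2q^{-\gamma}\Lambda(q).$$
Insert this in Proposition 1 and use $b\le3$. □

## 3. Number Theoretic Preliminaries

From now on $p\in\{2,3\}$, $k$ is an imaginary quadratic field with *finite* $p$-class field tower, and $G=\operatorname{Gal}(k^\infty/k)$. If a subgroup $H$ has fixed field $L$, then $d(H)=\operatorname{rank}\mathrm{Cl}_p(L)$. So we have to bound $d(G')$. As $G'=1$ when $G$ is cyclic, we assume $d=d(G)\ge2$. Complex conjugation induces an automorphism $\iota$ of $G$ which inverts $G/G'\simeq\mathrm{Cl}_p(k)$.

**Proposition 3.**

a) *A totally imaginary field $L$ of degree $2n$ with finite $p$-class field tower has $\operatorname{rank}\mathrm{Cl}_p(L)<2+2\sqrt{n+1}$.*

b) *If $p=2$, then $d\le4$ and $\mathrm{Cl}_2(k)$ has no subgroup of type $(4,4,4)$.*

c) *If $p=3$, then $d=2$ and $G$ has relation rank 2.*

*Proof.* Part a) is the Golod–Shafarevich theorem combined with Shafarevich's bound for the relation rank; see [9] for both. That bound also gives the relation rank in c). The inequality $d\le 4$ follows from a). The remaining assertions are the theorems of Hajir [5] and of Koch and Venkov [7]. □

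For $p=2$ the unit $-1$ allows one relation more than for odd $p$. The next result shows that it also supplies a dependence among the relations.

**Proposition 4.** *The group $G$ is admissible.*

*Proof.* Only $p=2$ needs proof. Let $L$ be totally imaginary of degree $2n$, with 2-class rank $\rho$. By Artin–Verdier duality, the étale cohomology groups $H^i(\operatorname{Spec}\mathcal O_L,\mathbb F_2)$ have dimensions $1,\rho,\rho+n,1$ for $i=0,1,2,3$, and vanish for $i>3$. See [8], or [1, §2].

Take an injective resolution of $\mathbb F_2$ by sheaves of $\mathbb F_2$-vector spaces on $\operatorname{Spec}\mathcal O_k$, and evaluate it on $\operatorname{Spec}\mathcal O_{k^\infty}$. This gives a complex of injective, hence free, modules over $\mathfrak A=\mathbb F_2[G]$. It computes the cohomology for $k^\infty$, and its $G$-invariants compute the cohomology for $k$.

After removing a contractible direct summand we may assume that the complex is minimal, so that its differentials vanish on the invariants. Its terms then have ranks $1,d,d+1,1$. Dualizing gives a complex
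$$0\to\mathfrak A\xrightarrow{\partial_3}\mathfrak A^{d+1}\xrightarrow{\partial_2}\mathfrak A^d\xrightarrow{\partial_1}\mathfrak A\to0$$
with $H_0=H_3=\mathbb F_2$. Also $H_1=0$, because $k^\infty$ has odd class number.

So $\partial_1$ is a projective cover of $I_G$, with kernel $\operatorname{im}\partial_2$. The module $R/\Phi(R)$ is the kernel of the projective cover of $I_G$ given by the $g_j-1$. Hence $R/\Phi(R)\simeq\operatorname{im}\partial_2$. It therefore has $d+1$ generators $r_j$ with $\sum a_jr_j=0$, where $(a_j)=\partial_3(1)$.

The left annihilator of the right ideal $\sum a_j\mathfrak A$ is $H_3$, which has dimension 1. Since $\mathfrak A$ is a Frobenius algebra, this right ideal has codimension 1, so it equals $I_G$. Since $\mathfrak A$ is local, two surjections $\mathfrak A^{d+1}\to I_G$ of right modules differ by an automorphism of $\mathfrak A^{d+1}$. A change of the generators $r_j$ therefore makes $(a_j)=(g_1-1,\dots,g_d-1,0)$. □

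**Proposition 5.** *If $H$ is normal in $G$ and $G/H$ is cyclic, then $d(H)\le13$.*

*Proof.* Let $N=(G:H)$. For $N\le32$ use Proposition 3 a). Otherwise $N\ge64$, and we apply Section 2 with $m=1$, $\alpha=1$, $W=12$ and $q=0.89$.

Suppose that $d(H)\ge14$. The class of $s^N$ in $H/\Phi(H)$ is fixed by $G$, so Lemma 1 gives $\dim Y\ge\dim V\ge13$. Let $\sigma^{a_1},\dots,\sigma^{a_b}$ be the elementary divisors of $A$, where $a_i=\infty$ is allowed, and put $a_i'=\min(a_i,12)$. Then
$$E(q)=\Bigl(z\sum_i q^{a_i'}+ez^2\Bigr)\Lambda(q).$$
Since $\sum a_i'\ge12$, we have $\sum(1-q^{a_i'})\ge1-q^{12}=1-z$. Proposition 1 now gives
$$z(1-z)<1-q+(2-q)z^2+6zq^{64}.$$
Here $z=0.24699\ldots$, so the left side exceeds $0.185$ and the right side is below $0.179$. This is a contradiction. □

If $\mathrm{Cl}_2(k)$ is the product of a cyclic group and a group of order 2, then $G'$ has index 2 in such an $H$. Schreier's bound $d(G')-1\le(H:G')(d(H)-1)$ gives $d(G')\le25$, as claimed in the Introduction.

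## 4. Modules over some Dihedral Groups

Unramified abelian extensions of $k$ are generalized dihedral over $\mathbb Q$, which leads to modules over $\mathbb Z_p^2\rtimes\{\pm1\}$. Let $m=2$, and let $\iota$ act on $\Lambda$ by inverting $\mathbb Z_p^2$. Call a $\Lambda$-module *symmetric* if it has an $\iota$-semilinear automorphism.

We say that $f\in\mathfrak m$ has *type* $(\alpha,\beta,\delta)$ if $\nu(f)\ge\delta$ for the weights $\alpha,\beta$ and some basis of $\mathbb Z_p^2$. We call $f$ *exceptional* if $p=3$, $f\in\mathfrak m^2$, and the quadratic part of $f$ is irreducible. An exceptional $f$ has type $(1,1,2)$.

**Proposition 6.** *Let $f\in\mathfrak m$, and suppose that $(f)+\mathfrak m^5$ is stable under $\iota$. Then $f$ is exceptional or has one of the types*
$$(1,1,3),\quad(1,3,4),\quad(2,3,6),\quad(1,5,5).$$

*Proof.* Changes of basis of $\mathbb Z_p^2$ induce all linear automorphisms of $\mathfrak m/\mathfrak m^2$. We have $\iota(\sigma)=-\sigma+\sigma^2-\cdots$, and likewise for $\tau$. If $f\in\mathfrak m^3$, it has type $(1,1,3)$.

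Next let $f\in\mathfrak m^2$ have quadratic part $f_2\ne0$. Then $\iota(f)-f$ lies both in $\mathfrak m^3$ and in $(f)+\mathfrak m^5$, so its cubic part is a multiple of $f_2$. Up to a scalar and a change of basis there are three cases.

* $f_2=\tau^2$. Then $f$ has type $(2,3,6)$.
* $f_2=\sigma\tau$. Then $f$ has type $(1,3,4)$ provided the coefficient $c$ of $\sigma^3$ vanishes. For $p=2$, replacing $t$ by $ts^2$ changes $c$ by 1. For $p=3$, the coefficient of $\sigma^3$ in $\iota(f)-f$ is $-2c$, so $c=0$.
* $f_2$ is irreducible. For $p=2$ this means $f_2=\sigma^2+\sigma\tau+\tau^2$. The cubic part of $\iota(f)-f$ is then $\sigma\tau(\sigma+\tau)$, which is not a multiple of $f_2$. So $p=3$ and $f$ is exceptional.

Finally let $f\notin\mathfrak m^2$. We may assume $f\equiv\tau \bmod\mathfrak m^2$. Then $\Lambda/(f)=\mathbb F_p[[\sigma]]$, and $t$ maps to a series $\varphi$ such that $\varphi-1$ has order $a\ge2$. It suffices to achieve $a\ge5$, for then $f$ has type $(1,5,5)$.

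Since $s^{p^i}=1+\sigma^{p^i}$, we can increase $a$ whenever it is a power of $p$, by multiplying $t$ by a power of $s$. This leaves $a=3$ for $p=2$, and $a\in\{2,4\}$ for $p=3$.

The hypothesis and the identity $t\,\iota(t)=1$ give $\varphi\,\iota(\varphi)\equiv1\bmod\sigma^5$. If $p=3$ and $a$ is even, then $\varphi\,\iota(\varphi)-1$ has order exactly $a$. If $p=2$ and $a=3$, then $\iota(\sigma^3)\equiv\sigma^3+\sigma^4$ gives $\varphi\,\iota(\varphi)\equiv1+\sigma^4\bmod \sigma^5$. So none of the remaining values occurs. □

**Proposition 7.** *Let $U$ be a finite symmetric $\Lambda$-module. For some basis of $\mathbb Z_p^2$, let $a_1\ge a_2\ge\cdots$ be the sizes of the Jordan blocks of $\sigma$ on $U$, followed by zeros. Suppose that $a_\mu-a_{\mu+1}\ge\ell\ge5$ for some $\mu$. Then there is an $f$ satisfying the hypothesis of Proposition 6 with the following properties.*

a) *For every basis and all weights with $\nu(f)\ge\delta$, we have $U(q)\ge(1-q^\ell)(1-q^\delta)\Lambda(q)$.*

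b) *If $U$ is cyclic, its annihilator lies in $(f)+\mathfrak m^\ell$.*

*Proof.* Write $\sigma_0,t_0$ for the $\sigma,t$ of the given basis, and put $n=a_{\mu+1}$. The module $Q=\sigma_0^nU/\sigma_0^{n+\ell}U$ is a quotient of $U$. It is symmetric, because $\iota$ preserves the ideal $(\sigma_0)$. It is free of rank $\mu$ over $\mathbb F_p[\sigma_0]/(\sigma_0^\ell)$.

Lift the matrix of $t_0$ on $Q$ to a matrix $\Theta$ over $\mathbb F_p[[\sigma_0]]$. Let $K\subseteq\Lambda^\mu$ be the row space of $t_0-\Theta$, and put
$$f=\det(t_0-\Theta),\qquad\widetilde Q=\Lambda^\mu/K.$$
Then $Q=\widetilde Q/\sigma_0^\ell\widetilde Q$ and $f\equiv(t_0-1)^\mu\bmod\sigma_0$. Over $\Lambda/(\sigma_0^\ell)$, the Fitting ideal of $Q$ is generated by $f$. So $(f,\sigma_0^\ell)$ is stable under $\iota$, and so is $(f)+\mathfrak m^5$. The Fitting ideal of a cyclic module is its annihilator, which gives b).

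Now fix a basis and weights as in a). Let $S=\operatorname{gr}\Lambda$, a graded polynomial ring, and let $\bar f$ be the leading form of $f$. Then $\operatorname{gr}\widetilde Q=S^\mu/\operatorname{gr}K$. Let $J_i$ be the homogeneous ideal of the $i$-th coordinates of those elements of $\operatorname{gr}K$ whose later coordinates vanish. It contains $\bar f$, and $\widetilde Q(q)=\sum_i(S/J_i)(q)$.

The determinant of any $\mu$ elements of $K$ is divisible by $f$. Passing to leading forms and taking triangular systems, we get $J_1\cdots J_\mu\subseteq(\bar f)$. So $\bar f$ divides $h_1\cdots h_\mu$, where $h_i$ is the greatest common divisor of the elements of $J_i$. Hence
$$\widetilde Q(q)\ge\sum_i(1-q^{\deg h_i})\Lambda(q)\ge(1-q^\delta)\Lambda(q).$$
Finally, $\sigma_0^\ell$ raises weights by at least $\ell$, so $U(q)\ge Q(q)\ge(1-q^\ell)\widetilde Q(q)$. □

## 5. Bounding the Rank

*Proof of Theorems 1 and 2.* We keep the assumptions of Section 3. By Proposition 3,
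$$G/G'\simeq\mathbb Z/N_1\times\mathbb Z/N_2\times C,\qquad N_1\ge N_2,$$
where $\#C\le4$ for $p=2$ and $C=1$ for $p=3$. Put $N=4096$ for $p=2$ and $N=6561$ for $p=3$.

If $N_2<N$, apply Proposition 5 to the kernel of $G\to\mathbb Z/N_1$. Schreier's bound gives $d(G')\le12\cdot8192+1=98305$ for $p=2$, and $d(G')\le12\cdot2187+1=26245$ for $p=3$.

So let $N_2\ge N$. Let $H_0$ be the kernel of $G\to\mathbb Z/N_1\times\mathbb Z/N_2$, and fix a surjection $\mathbb Z_p^2\to G/H_0$. This makes $V_0=H_0/\Phi(H_0)$ a $\Lambda$-module. Let $G^N$ be the subgroup generated by the $N$-th powers, and let $U$ be the image of $H_0$ in $G/\Phi(H_0)G^N$. The automorphism $\iota$ shows that $U$ is symmetric.

*Step 1: the number of Jordan blocks.* Put $H=H_0G^N$, so that $G/H\simeq(\mathbb Z/N)^2$. Take any basis of $\mathbb Z_p^2$ and lift its image to $s,t\in G$. Section 2 provides modules $Y$ and $V$, and surjections $Y\to V\to U$.

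The subgroup $H\langle t\rangle$ has cyclic quotient in $G$ and maps onto $V/\tau V\times\mathbb Z/N$. By Proposition 5, $\dim V/\tau V\le12$. By Lemma 1, $Y/(\tau,\sigma^{N-1})Y$ has dimension at most $12<N-1$, and so
$$\dim Y/\tau Y\le12 .\tag{5}$$
Exchanging $s$ and $t$, we also see that $\sigma$ has at most 12 Jordan blocks on $U$.

*Step 2: the sizes of the blocks.* Suppose that, for some basis, $a_\mu-a_{\mu+1}\ge320$ for some $\mu$. Take $f$ from Proposition 7 with $\ell=320$. Choose a basis and a type $(\alpha,\beta,\delta)$ by Proposition 6, and form $Y$ for this basis.

We apply Proposition 2 with the parameters of Table 1. By (5), its hypothesis holds in each row. The last row is used only when $f$ is exceptional. In that case $p=3$ and $Y=\Lambda/(A_1,A_2)$. Proposition 7 b) gives $A_1,A_2\in(f)+\mathfrak m^{320}$, so Lemma 2 allows $\gamma=-1$.

Since $Y(q)\ge U(q)$, we obtain
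$$z(1-q^{320})(1-q^\delta)<(1-q^\alpha)(1-q^\beta)+\kappa z^2q^{-\gamma}+6zq^{4096}.\tag{6}$$

**Table 1**

| $(\alpha,\beta,\delta)$ | $q$ | $W$ | $\gamma$ | $10^4\times$ left side of (6) | $10^4\times$ right side of (6) |
|---|---|---|---|---|---|
| $(1,1,3)$ | $0.99$ | $400$ | $2$ | $>5.11$ | $<4.33$ |
| $(1,3,4)$ | $0.99$ | $400$ | $4$ | $>6.78$ | $<6.36$ |
| $(2,3,6)$ | $0.99$ | $400$ | $5$ | $>10.08$ | $<9.37$ |
| $(1,5,5)$ | $0.99$ | $400$ | $6$ | $>8.44$ | $<8.36$ |
| $(1,1,2)$ | $0.85$ | $11$ | $-1$ | $>464.3$ | $<463.1$ |

In the first four rows $z=0.0179505\ldots$ and $\kappa\le2-q^\alpha$. In the last row $z=0.167343\ldots$ and $\kappa=1$. Each row contradicts (6).

Hence $a_i\le319(13-i)$ for $1\le i\le12$, for every basis. In particular
$$\dim U\le319\cdot78=24882,\qquad \sigma^{3828}U=0.$$
Every element of $\mathbb Z_p^2$ is a power of a member of some basis. So $(g-1)^{3828}U=0$ for all $g\in G$.

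*Step 3: from $U$ to $G'$.* Let $Z$ be the kernel of $V_0\to U$, and put $V_1=\sum_{g\in G}(g-1)^{N-1}V_0$. By (1), all $N$-th powers become central when we divide $G/\Phi(H_0)$ by $V_1$. As $Z$ lies in the image of $G^N$, this gives $\mathfrak mZ\subseteq V_1$.

On the other hand, Step 2 gives $(g-1)^{3828}V_0\subseteq Z$, and $N-1\ge3830$. Therefore
$$V_1\subseteq\mathfrak m^2Z\subseteq\mathfrak mV_1 .$$
So $V_1=0$ and $\mathfrak mZ=0$. In particular $\dim Z\le\dim\ker(\sigma\mid V_0)=\dim V_0/\sigma V_0$.

The group $V_0/\sigma V_0$ embeds in an abelian quotient of $H_0\langle s\rangle$, and $G/H_0\langle s\rangle$ is cyclic. By Proposition 5, $\dim Z\le13$. Thus
$$d(H_0)=\dim V_0\le24895.$$

For $p=3$ we have $G'=H_0$. For $p=2$ we have $(H_0:G')\le4$, so $d(G')\le4\cdot24894+1=99577$. In all cases, a finite tower has $\operatorname{rank}\mathrm{Cl}_p(k^1)=d(G')$ below the stated bound. □

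The restriction to $p\le3$ enters through Proposition 6. For $p\ge5$ the symmetric curve $t-t^{-1}=(s-s^{-1})^3$ has type $(1,3,3)$ but none of the types listed there, and the argument gives no conclusion.
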